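# A short proof of Shimizu's theorem on the rotation of the adjoint object

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu proved that the rotation operator defining the Frobenius–Schur indicators of the adjoint object of a finite tensor category has finite order. He did so by identifying its $n$-th power with the action of the double dual on endomorphisms of the $n$-fold tensor product functor. We prove both results without Hopf monads or graphical calculus. The order bound follows from the uniqueness of a morphism into a terminal object, and needs neither linearity nor finiteness.

## 1. Introduction

Let $\mathcal C$ be a rigid monoidal category and put $D=(-)^{**}$. An isomorphism $\phi:V\to V^{**}$ defines a rotation $E_n$ of $\operatorname{Hom}(\mathbf 1,V^{\otimes n})$. In the linear case, the traces $\nu_{n,r}=\operatorname{Tr}(E_n^r)$ are the Frobenius–Schur indicators of $(V,\phi)$. Ng and Schauenburg [NS] showed that $E_n^n=\mathrm{id}$ when $\phi$ comes from a pivotal structure. For general $\phi$, the order of $E_n$ can be infinite.

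Shimizu [S1] attached a canonical pair $(A,\phi)$, the *adjoint object*, to every finite tensor category, pivotal or not. The definitions are recalled in §2. Write $\operatorname{End}(\otimes^n)$ for the space of natural endomorphisms of the functor $(X_1,\dots,X_n)\mapsto X_1\otimes\dots\otimes X_n$.

**Theorem.** *Let $\mathcal C$ be a finite tensor category over an algebraically closed field, let $m,n\ge1$, and let $E_n$ be the rotation of the adjoint object $(A,\phi)$.*

**(a)** *If $D^m\cong\mathrm{id}$ as monoidal functors, then $E_n^{nm}=\mathrm{id}$.*

**(b)** *There is a linear isomorphism $\Psi:\operatorname{Hom}(\mathbf 1,A^{\otimes n})\to\operatorname{End}(\otimes^n)$, given by (8) below.*

**(c)** *For all $f:\mathbf 1\to A^{\otimes n}$ and all $X_1,\dots,X_n$,*
$$\Psi(E_n^nf)_{X_1^{**},\dots,X_n^{**}}=\bigl(\Psi(f)_{X_1,\dots,X_n}\bigr)^{**}.$$

**(d)** *If $D^m\cong\mathrm{id}$ merely as functors, then $E_1^m=\mathrm{id}$.*

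*Moreover, (a) holds in every rigid monoidal category that has an adjoint object.*

Parts (a)–(d) are Theorem 6.7, Propositions 6.5 and 6.6, and Theorem 6.8 of [S1].

An $m$ as in (a) exists in every finite tensor category. Indeed, by [ENO] there are an invertible object $L$, necessarily of finite order, and a monoidal isomorphism $D^2\cong L\otimes(-)\otimes L^*$. So the least such $m$, denoted $m(\mathcal C)$, divides $2\operatorname{ord}(L)$. By (a), $\nu_{n,r}(A,\phi)$ is a sum of $n\,m(\mathcal C)$-th roots of unity, and its period in $r$ divides $n\,m(\mathcal C)$. As in [S1], the result of [ENO] serves only to supply $m$. It is not used in proving the Theorem.

**Previous work.** The only earlier proof of the Theorem that I know is Shimizu's [S1, §6]. His treatment has five steps:

1. Identify the center with the modules over the Hopf monad $Z(V)=\int^X X^*\otimes V\otimes X$ of Day–Street [DS] and Bruguières–Virelizier [BV].
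2. Compute $\phi$ from the antipode of $Z$, and compare it graphically with the Drinfeld isomorphism.
3. Prove (b) using iterated coends and the invertibility of the fusion operators of $Z$.
4. Prove (c) by a further graphical computation, displayed for $n=4$.
5. Deduce (a) and (d) from (b) and (c).

Later accounts of $A$ in [S2, S3] and of $\operatorname{End}(\otimes^n)$ in [GHS] also use this monad or the corresponding comonad.

**What is new.** The contributions are the proof and the last sentence of the Theorem. We never compute $\phi$, and use only that it is the unique morphism between two terminal objects. This gives (a) directly, without (b) or (c); see §3. In §4, part (b) follows by applying one universal property $n$ times, and (c) follows from a one-line identity. Beyond basic facts on duals and the center [EGNO, §§2.10, 7.13], everything needed is proved here.

Several ingredients are known. Describing $A$ as a terminal object is the case of the unit algebra in Davydov's definition of the full centre [Da]. Lemma 1 is the argument of [NS] with the pivotal structure left out. Lemma 2 is the small part of [DS, BV] that we need; see also [S2, §3]. The case $m=1$ of identity (4) appears in the proof of [S1, Theorem 6.1].

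## 2. Definitions

We write $XY$ for $X\otimes Y$ and $X^n$ for $X^{\otimes n}$. Likewise $Xf$ and $fX$ mean $\mathrm{id}_X\otimes f$ and $f\otimes\mathrm{id}_X$. Composition of morphisms is always written with $\circ$. The duality morphisms are $\mathrm{ev}_X:X^*X\to\mathbf 1$ and $\mathrm{coev}_X:\mathbf 1\to XX^*$.

All constructions below are invariant under monoidal equivalence. We therefore replace $\mathcal C$ by Mac Lane's strict category of words in objects of $\mathcal C$, and dualize a word letter by letter in reverse order. Then $\mathbf 1^*=\mathbf 1$, $(XY)^*=Y^*X^*$, and
$$\mathrm{ev}_{XY}=\mathrm{ev}_Y\circ(Y^*\mathrm{ev}_XY),\qquad \mathrm{coev}_{XY}=(X\,\mathrm{coev}_YX^*)\circ\mathrm{coev}_X. \tag{1}$$
In particular, $D$ is a strict monoidal autoequivalence.

**The rotation.** For $f:\mathbf 1\to XW$ put
$$T_Xf=(\mathrm{ev}_XWX^{**})\circ(X^*fX^{**})\circ\mathrm{coev}_{X^*}:\ \mathbf 1\to WX^{**}.$$
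The rotation of a pair $(V,\phi)$ is
$$E_nf=(V^{n-1}\phi^{-1})\circ T_Vf\qquad(f:\mathbf 1\to V^n).$$

**The adjoint object.** A *half-braiding* on $M$ is a natural isomorphism $\tau_X:MX\to XM$ with $\tau_{XY}=(X\tau_Y)\circ(\tau_XY)$. Objects with half-braidings form the center $\mathcal Z(\mathcal C)$. Morphisms that commute with the half-braidings are called *central*.

Let $\mathcal T$ be the category of triples $(M,\tau,e)$, where $\tau$ is a half-braiding on $M$ and $e:M\to\mathbf 1$ is any morphism of $\mathcal C$. A morphism $(M,\tau,e)\to(M',\tau',e')$ is a central morphism $u$ with $e'\circ u=e$.

An *adjoint object* is a terminal object $\mathsf A=(A,\sigma,\varepsilon)$ of $\mathcal T$. This is exactly the universal property of $R(\mathbf 1)$ with its counit, where $R$ is right adjoint to the forgetful functor $\mathcal Z(\mathcal C)\to\mathcal C$.

Being a monoidal autoequivalence of $\mathcal C$, the functor $D$ induces an autoequivalence of $\mathcal T$:
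$$D(M,\tau,e)=(M^{**},\tilde\tau,e^{**}),\qquad \tilde\tau_{X^{**}}=(\tau_X)^{**}.$$
Hence $D(\mathsf A)$ is also terminal. We define $\phi:\mathsf A\to D(\mathsf A)$ to be the unique morphism. It is invertible and satisfies
$$(\sigma_X)^{**}\circ(\phi X^{**})=(X^{**}\phi)\circ\sigma_{X^{**}},\qquad \varepsilon^{**}\circ\phi=\varepsilon. \tag{2}$$

**Agreement with [S1].** Shimizu defines $\phi^{-1}$ as the central morphism $A^{**}\to A$ that corresponds to $\varepsilon^{**}$ under the adjunction, with the double dual formed in $\mathcal Z(\mathcal C)$. This is our definition, because the half-braiding $\tau'$ of the dual of $(M,\tau)$ satisfies the standard identity $\tau'_{X^*}=(\tau_X)^*$ (cf. [S3, §2.4]). To verify that identity, consider
$$(\mathrm{ev}_X\otimes\mathrm{ev}_M)\circ(X^*\tau'_XM)\circ(\tau'_{X^*}\otimes\tau_X).$$
By centrality of $\mathrm{ev}_M$, this equals $\mathrm{ev}_{MX}\circ(\tau'_{X^*}MX)$. By naturality of $\tau'$ with respect to $\mathrm{ev}_X$, it equals $\mathrm{ev}_{XM}\circ(M^*X^*\tau_X)$. Equality of these two expressions is the defining property of $(\tau_X)^*$.

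## 3. The order bound

In this section $\mathcal C$ is any rigid monoidal category. First, a full turn is the double dual.

**Lemma 1.** *For any isomorphism $\phi:V\to V^{**}$ and any $f:\mathbf 1\to V^n$,*
$$\phi^{\otimes n}\circ E_n^nf=f^{**}.$$

*Proof.* The definition of $T$, together with (1), gives
$$T_X\bigl((Xh)\circ u\bigr)=(hX^{**})\circ T_Xu,\qquad T_YT_X=T_{XY}.$$
By induction on $j$ it follows that
$$E_n^jf=\bigl(V^{n-j}(\phi^{-1})^{\otimes j}\bigr)\circ T_{V^j}f\qquad(1\le j\le n).$$
Take $j=n$ and put $X=V^n$. Since $f^*=\mathrm{ev}_X\circ(X^*f)$, we have $T_Xf=(f^*X^{**})\circ\mathrm{coev}_{X^*}=f^{**}$. ∎

**Proof of (a).** Each $D^j(\mathsf A)$ is terminal. Let $\phi_j:\mathsf A\to D^j(\mathsf A)$ be the unique morphism, so that $\phi_{j+1}=\phi_j^{**}\circ\phi$. Iterating Lemma 1 gives
$$\phi_j^{\otimes n}\circ E_n^{nj}f=D^j(f). \tag{3}$$

Let $g:\mathrm{id}\to D^m$ be a monoidal isomorphism, and let $\tau$ be the half-braiding of $D^m(\mathsf A)$. Naturality of $\tau$, and then of $g$, gives
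$$(g_X\otimes\mathrm{id})\circ\tau_X\circ(g_AX)=D^m(\sigma_X)\circ(g_A\otimes g_X)=(g_X\otimes g_A)\circ\sigma_X.$$
Cancelling $g_X\otimes\mathrm{id}$ shows that $g_A$ is central. Also $D^m(\varepsilon)\circ g_A=g_{\mathbf 1}\circ\varepsilon=\varepsilon$. Thus $g_A$ is a morphism $\mathsf A\to D^m(\mathsf A)$, and uniqueness forces
$$g_A=\phi_m. \tag{4}$$
By (3), (4) and naturality of $g$,
$$g_A^{\otimes n}\circ E_n^{nm}f=D^m(f)=g_{A^n}\circ f=g_A^{\otimes n}\circ f.$$
Hence $E_n^{nm}f=f$. This proves (a) and the last sentence of the Theorem. ∎

## 4. Endomorphisms of the tensor product

Now let $\mathcal C$ be a finite tensor category. Write $N(V,W)$ for the space of families of morphisms $VX\to WX$ natural in $X$.

**Lemma 2.** *The category $\mathcal C$ has an adjoint object $(A,\sigma,\varepsilon)$. Put $\rho_X=(X\varepsilon)\circ\sigma_X:AX\to X$. Then for all $V,W$ the map*
$$\operatorname{Hom}(V,WA)\to N(V,W),\qquad u\mapsto\bigl((W\rho_X)\circ(uX)\bigr)_X \tag{5}$$
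*is bijective, and*
$$\rho_{YX}=(Y\rho_X)\circ(\sigma_YX). \tag{6}$$

*Proof.* We construct $(A,\rho)$ first and recover $\sigma$ and $\varepsilon$ from it.

*The object.* The tensor product is exact by rigidity. So the contravariant linear functor $G=N(-,\mathbf 1)$ takes cokernels to kernels. Its values are finite-dimensional, since a natural family is determined by its component at a projective generator. Such a functor is representable: writing $\mathcal C\simeq\Lambda\text{-mod}$, the canonical map $G(V)\to\operatorname{Hom}_\Lambda(V,G(\Lambda))$ is bijective for $V=\Lambda$, hence for all $V$ by a free presentation.

Let $A$ represent $G$, with universal element $\rho\in N(A,\mathbf 1)$. Then (5) is bijective, because it is the composite
$$\operatorname{Hom}(V,WA)\cong\operatorname{Hom}(W^*V,A)\cong N(W^*V,\mathbf 1)\cong N(V,W).$$

*The half-braiding.* By (5), equation (6) defines a unique $\sigma_Y:AY\to YA$. It is natural in $Y$ because $\rho_{YX}$ is, and $\sigma_{\mathbf 1}=\mathrm{id}$. Both $\sigma_{YY'}$ and $(Y\sigma_{Y'})\circ(\sigma_YY')$ are sent by (5) to $(\rho_{YY'X})_X$, so they are equal.

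These properties imply that $\sigma_Y$ is invertible. Let $b:\mathbf 1\to({}^*Y)Y$ and $d:Y({}^*Y)\to\mathbf 1$ exhibit a right dual, and put $s=(dAY)\circ(Y\sigma_{{}^*Y}Y)\circ(YAb)$. Naturality of $\sigma$ with respect to $d$ and $b$ gives
$$s\circ\sigma_Y=(AdY)\circ(AYb)=\mathrm{id},\qquad \sigma_Y\circ s=(dYA)\circ(YbA)=\mathrm{id}.$$
Set $\varepsilon=\rho_{\mathbf 1}$. Taking $X=\mathbf 1$ in (6) gives $\rho_Y=(Y\varepsilon)\circ\sigma_Y$.

*Terminality.* A morphism of triples $u:(M,\tau,e)\to(A,\sigma,\varepsilon)$ must satisfy
$$\rho_X\circ(uX)=(Xe)\circ\tau_X\quad\text{for all }X. \tag{7}$$
By (5), exactly one $u:M\to A$ satisfies (7). Taking $X=\mathbf 1$ gives $\varepsilon\circ u=e$. This $u$ is central, because (5) sends both $\sigma_Y\circ(uY)$ and $(Yu)\circ\tau_Y$ to the family $\bigl((YXe)\circ\tau_{YX}\bigr)_X$. ∎

**Proof of (b).** Put $Y_j=X_1\cdots X_j$, with $Y_0=\mathbf 1$. Let $H_j$ be the space of families $Y_j\to A^{n-j}Y_j$ natural in $X_1,\dots,X_j$. Thus $H_0=\operatorname{Hom}(\mathbf 1,A^n)$ and $H_n=\operatorname{End}(\otimes^n)$. For $0\le j<n$ define
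$$H_j\to H_{j+1},\qquad u\mapsto(A^{n-j-1}\rho_{Y_{j+1}})\circ(uX_{j+1}).$$

Fix $X_1,\dots,X_j$. By (6), this operation is composition with the isomorphism $A^{n-j-1}\sigma_{Y_j}$, followed by the bijection (5) for $V=Y_j$ and $W=A^{n-j-1}Y_j$. Both bijections are natural in $X_1,\dots,X_j$, so a family is natural in these variables if and only if its image is. Hence $H_j\to H_{j+1}$ is a linear isomorphism.

The composite isomorphism $\Psi:H_0\to H_n$ is
$$\Psi(f)_{X_1,\dots,X_n}=\rho_{Y_n}\circ(A\rho_{Y_{n-1}}X_n)\circ\dots\circ(A^{n-1}\rho_{Y_1}X_2\cdots X_n)\circ(fY_n). \tag{8}$$
This proves (b). ∎

**Proof of (c).** By (2),
$$(\rho_X)^{**}\circ(\phi X^{**})=\bigl(X^{**}(\varepsilon^{**}\circ\phi)\bigr)\circ\sigma_{X^{**}}=\rho_{X^{**}}. \tag{9}$$
Apply $D$ to (8) and substitute $f^{**}=\phi^{\otimes n}\circ E_n^nf$ from Lemma 1. By (9), each of the $n$ factors $(\rho_{Y_j})^{**}$ absorbs one copy of $\phi$ and becomes $\rho_{Y_j^{**}}$. The result is formula (8) for $\Psi(E_n^nf)_{X_1^{**},\dots,X_n^{**}}$. ∎

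**Proof of (d).** Let $g:\mathrm{id}\to D^m$ be any natural isomorphism. For $f:\mathbf 1\to A$ put $\alpha=\Psi(f)$ and $\beta=\Psi(E_1^mf)$. Iterating (c) gives $\beta_{D^m(X)}=D^m(\alpha_X)$. By naturality of $\beta$ and of $g$,
$$g_X\circ\beta_X=\beta_{D^m(X)}\circ g_X=D^m(\alpha_X)\circ g_X=g_X\circ\alpha_X.$$
So $\beta=\alpha$, and $E_1^mf=f$ by (b). ∎

## 5. Two remarks

Neither remark is used above.

**The dual formulation.** Propositions 6.5 and 6.6 of [S1] are written for the central object $F$ with $F^*=A$, where $\varepsilon=\eta^*$ for the unit $\eta:\mathbf 1\to F$. Given $h:F^n\to\mathbf 1$, Shimizu's endomorphism $\Phi(h)$ inserts $\eta$ before each $X_i$, moves the copies of $F$ to the right by the half-braiding, and applies $h$. Its dual is (8):
$$\bigl(\Phi(h)_{X_1,\dots,X_n}\bigr)^*=\Psi(h^*)_{X_n^*,\dots,X_1^*}.$$
His rotation of $h$ has dual $E_n(h^*)$. Thus (b) and (c) are those two propositions with $(-)^*$ applied.

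**The Drinfeld isomorphism.** Terminality also recovers [S1, Proposition 6.4], which says that $\phi$ equals
$$u_A=(\mathrm{ev}_AA^{**})\circ(\sigma_{A^*}A^{**})\circ(A\,\mathrm{coev}_{A^*}).$$
This morphism is central, being built from the braiding and duality of $\mathcal Z(\mathcal C)$. Moreover,
$$\varepsilon^{**}\circ u_A=\mathrm{ev}_A\circ\sigma_{A^*}\circ(A\varepsilon^*)=\mathrm{ev}_A\circ(\varepsilon^*A)=\varepsilon.$$
So $u_A$ is a morphism $\mathsf A\to D(\mathsf A)$, and therefore $u_A=\phi$.
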